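\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\nall}[1]{\overline{\forall #1}}
\newcommand{\up}{{\uparrow}}
\newcommand{\rl}[3]{\dfrac{#1}{#2}\ \mbox{\small(#3)}}
\newcommand{\PTIME}{\textsc{PTime}}
\newcommand{\NPTIME}{\textsc{NPTime}}
\renewcommand{\phi}{\varphi}

\title{Short Proofs for the Hamiltonian Syllogistic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The Hamiltonian syllogistic extends the classical syllogistic with
sentences such as {\em Some $p$ is identical to every $q$}.
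Pratt-Hartmann proved that it has a finite, sound and
refutation-complete set of syllogistic rules, but no finite, sound and
complete one. We give a short proof of both statements. For the first,
we duplicate certain points in a familiar model of the classical
syllogistic and check the result directly; two of the original
rule-schemata turn out to be unnecessary. For the second, three-element
structures suffice. The same model lemma yields the completeness
theorems for the two extensions with noun-level negation, and we also
simplify the proof that these extensions are \NPTIME-complete.
\end{abstract}

\section{Introduction}
\label{sec:intro}
The {\em Hamiltonian syllogistic} has eight sentence-forms. Four are
classical:
\begin{equation*}
\begin{array}{l@{\qquad}l}
\mbox{Every $p$ is a $q$} & \mbox{Some $p$ is a $q$}\\
\mbox{No $p$ is a $q$} & \mbox{Some $p$ is not a $q$}.
\end{array}
\end{equation*}
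The others read the copula as identity and quantify the predicate
universally:
\begin{equation*}
\begin{array}{l@{\qquad}l}
\mbox{Every $p$ is identical to every $q$} &
\mbox{Some $p$ is identical to every $q$}\\
\mbox{No $p$ is identical to every $q$} &
\mbox{Some $p$ is not identical to every $q$}.
\end{array}
\end{equation*}
Pratt-Hartmann~\cite{ph11} studied this language as a precise
counterpart of Sir William Hamilton's quantification of the predicate.
Can its valid arguments be generated by finitely many syllogism-like
rules?

For the classical forms they can, as shown by
Corcoran~\cite{corcoran} and Smiley~\cite{smiley}, and indirect
reasoning is not even required~\cite{phm}. For the neighbouring
language which adds {\em At most one} and {\em More than one} to the
classical forms, they cannot, with or without indirect
reasoning~\cite{ph13}. The main theorem of~\cite{ph11} places the
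Hamiltonian syllogistic between these cases. Finitely many sound rules
never suffice by themselves, but they do suffice if a derivation may end
with one application of {\em reductio ad absurdum}. We give a simpler
proof of this theorem. We know of no earlier proof other than the
original.

The main saving is in the positive half. The model of~\cite{ph11} is
built from sets of terms, including quantified terms. Each set is the
limit of a closure process, and further sets are added in stages as
witnesses. Its verification takes seven lemmas, three of them by
induction. We keep quantified terms out of the points altogether, and
start from the usual model for {\em Every} and {\em Some}, whose points
are generated by pairs of nouns (see Moss~\cite{moss08}, and Kruckman
and Moss~\cite[Section~2.1]{km}). As in~\cite{ph11}, points not required
to be unique are duplicated. No further witnesses are needed. We check
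the existential formulas first and use their truth to check the
universal ones. This takes one lemma and no induction, and it uses
eleven of the thirteen original rule-schemata.

For the negative half we retain the premises of~\cite{ph11}, together
with the pigeonhole argument that goes back to Pratt-Hartmann and
Moss~\cite{phm}. The work lies in showing that these premises have no
unwanted consequences. Ten families of counter-models are used for this
in~\cite{ph11}; we use three structures on a fixed three-element set and
two ways of shrinking them.

The other theorems of~\cite{ph11} concern noun-level negation, and we
prove these too. In particular, our model lemma applies to negated
nouns as it stands, so the second model construction of~\cite{ph11},
with its eight lemmas, is replaced by a short argument about cliques.
The only substantial result we assume is the \NPTIME-completeness of
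3SAT, and that only in Section~\ref{sec:np}.

\section{Syntax and semantics}
\label{sec:synsem}
We consider the languages $\cH$, $\cH^\dagger$ and $\cH^{*\dagger}$
of~\cite{ph11}, all built from a countably infinite set of {\em atoms}.
A {\em literal} is an atom $p$ or a negated atom $\bar p$. The {\em
nouns} of $\cH$ are the atoms; the nouns of $\cH^\dagger$ and
$\cH^{*\dagger}$ are the literals. Each noun $q$ gives rise to four {\em
terms over $q$}:
\begin{equation*}
q, \qquad \bar q, \qquad \forall q, \qquad \nall{q}.
\end{equation*}
Double bars cancel. Throughout, $o,p,q$ range over the nouns, and
$c,d,e$ over the terms, of the language under discussion. The {\em
formulas} of $\cH$ and $\cH^\dagger$ have the forms $\forall(p,c)$ and
$\exists(p,c)$; those of $\cH^{*\dagger}$ have the forms $\forall(c,d)$
and $\exists(c,d)$. Following~\cite{ph11}, we count $\exists(c,d)$ and
$\exists(d,c)$ as the same formula, and likewise $\forall(c,d)$ and
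$\forall(\bar d,\bar c)$.

A {\em structure} $\fA$ assigns to each atom $p$ a subset $p^\fA$ of a
non-empty domain $A$. A bar denotes complementation in $A$, and $\forall
q$ denotes the set of elements identical to every $q$. That is,
\begin{equation}
(\forall q)^\fA =
\begin{cases}
A & \text{if $q^\fA=\emptyset$},\\
q^\fA & \text{if $|q^\fA|=1$},\\
\emptyset & \text{if $|q^\fA|\geq 2$}.
\end{cases}
\label{eq:three}
\end{equation}
The elements of $c^\fA$ {\em satisfy} $c$, or are {\em instances} of
$c$. We call $c$ {\em empty} if $c^\fA=\emptyset$ and {\em full} if
$c^\fA=A$. The formula $\forall(c,d)$ is true in $\fA$ if
$c^\fA\subseteq d^\fA$, and $\exists(c,d)$ is true if $c^\fA\cap
d^\fA\neq\emptyset$. Models, satisfiability and entailment ($\models$)
are defined as usual. The formulas $\forall(c,d)$ and $\exists(c,\bar
d)$ are each other's {\em negations}; the negation of $\theta$ is
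written $\bar\theta$. An {\em absurdity} is a formula $\exists(c,\bar
c)$.

\section{Proof theory}
\label{sec:proof}
Fix one of the three languages. A {\em syllogistic rule} consists of
finitely many formulas, its {\em antecedents}, and one further formula,
its {\em consequent}. It is {\em valid} if the former entail the latter.
Its {\em instances} arise by substituting atoms for atoms, not
necessarily injectively. A schema written with variables for nouns and
terms abbreviates finitely many rules, since nouns and terms have only
finitely many forms.

Let $\sX$ be a set of rules. A set of formulas is {\em closed under}
$\sX$ if it contains the consequent of every instance whose antecedents
it contains. We write $\Theta\vdash_\sX\theta$ if $\theta$ can be
derived from premises in $\Theta$ by a finite tree of instances of rules
in $\sX$. This is the {\em direct} derivation relation. The {\em
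indirect} relation $\Vdash_\sX$ also allows {\em reductio ad absurdum}
at any point: having derived an absurdity, one may discharge a premise
$\theta$ and conclude $\bar\theta$.

A derivation relation is {\em sound} if all that is derivable from a set
is entailed by it, and {\em complete} if the converse holds. A set is
{\em consistent} if no absurdity is derivable from it, and the relation
is {\em refutation-complete} if every consistent set is satisfiable.
Sets of premises may be infinite. Each of $\vdash_\sX$ and $\Vdash_\sX$
is sound exactly when all rules of $\sX$ are valid. If $\Vdash_\sX$ is
refutation-complete then it is complete: when $\Theta\models\theta$,
derive an absurdity from $\Theta\cup\set{\bar\theta}$ and discharge
$\bar\theta$.

The next two facts are standard~\cite{phm,ph11}. They are needed only
for the languages with noun-level negation.

\begin{proposition}
If $\sX$ is finite and $\vdash_\sX$ is sound and refutation-complete,
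then satisfiability of finite sets of formulas is in \PTIME.
\label{prop:ptime}
\end{proposition}
\begin{proof}
In a derivation of an absurdity from $\Theta$, atoms foreign to $\Theta$
can all be replaced by an atom of $\Theta$. So it is enough to close
$\Theta$ under the polynomially many rule-instances over its own atoms,
and look for an absurdity.
\end{proof}

\begin{lemma}
Every $\Vdash_\sX$-consistent set is included in a set $\Phi$ which is
closed under $\sX$, contains no absurdity, and contains $\theta$ or
$\bar\theta$ for each formula $\theta$.
\label{lma:lindenbaum}
\end{lemma}
\begin{proof}
As derivations are finite, there is a maximal consistent extension
$\Phi$. Adding a derivable formula preserves consistency, so $\Phi$
contains everything derivable from it. If $\theta\notin\Phi$, then
$\Phi\cup\set{\theta}$ is inconsistent, and {\em reductio} gives
$\bar\theta\in\Phi$.
\end{proof}

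The results to be proved, all first obtained in~\cite{ph11}, are as
follows. The first two make up the main theorem.
\begin{enumerate}
\item No finite set of rules in $\cH$ gives a sound and complete direct
relation (Theorem~\ref{theo:no}).
\item Some finite set of rules in $\cH$ gives a sound and
refutation-complete direct relation (Theorem~\ref{theo:ref}).
\item Satisfiability is \NPTIME-complete for $\cH^\dagger$ and
$\cH^{*\dagger}$ (Theorem~\ref{theo:np}). By
Proposition~\ref{prop:ptime}, the second result therefore fails for
these languages unless \PTIME{} = \NPTIME.
\item In each of $\cH^\dagger$ and $\cH^{*\dagger}$, some finite set of
rules gives a sound and complete indirect relation
(Theorems~\ref{theo:dagger} and~\ref{theo:star}).
\end{enumerate}

\section{No complete direct system for $\cH$}
\label{sec:no}
We begin with the negative half of the main theorem.
\begin{theorem}
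If $\sX$ is a finite set of syllogistic rules in $\cH$ and $\vdash_\sX$
is sound, then $\vdash_\sX$ is not complete.
\label{theo:no}
\end{theorem}
Let $p_1,\ldots,p_n$ be distinct atoms, with $n\geq3$. Let $\Gamma$
consist of the formulas $\forall(p,p)$ for all atoms $p$, the {\em
links}
\begin{equation*}
\lambda_i=\forall(p_i,\nall{p_{i+1}}) \qquad (1\leq i<n),
\end{equation*}
and the three formulas
\begin{equation}
\forall(p_1,\forall p_n),\qquad \forall(p_n,\forall p_1),\qquad
\forall(p_1,\bar p_{n-1}).
\label{eq:ends}
\end{equation}
Call $p_i$ the {\em source} of $\lambda_i$ and $p_{i+1}$ its {\em
target}. By~\eqref{eq:three}, a link can fail in just two ways: its
target is empty while its source is not, or its target is a singleton
included in its source. Note also that each formula in~\eqref{eq:ends}
is true whenever one of its two atoms is empty.

\begin{lemma}
Let $1\leq h\leq n-2$. Every $\cH$-formula entailed by
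$\Gamma_h=\Gamma\setminus\set{\lambda_h}$ belongs to $\Gamma$.
\label{lma:gap}
\end{lemma}
\begin{proof}
Making all atoms empty satisfies $\Gamma$ and falsifies every
existential formula. So let $\phi=\forall(p,c)\notin\Gamma$, with $c$ a
term over $q$. We find a model of $\Gamma_h$ in which $\phi$ is false.
Define three structures on $\set{0,1,2}$, all atoms not mentioned being
full:
\begin{align*}
\fA:&\quad p_1=\emptyset;\\
\fB:&\quad p_{h+1}=\cdots=p_n=\emptyset;\\
\fC:&\quad p_1=p_n=\set{0},\quad p_{n-1}=\set{1,2}.
\end{align*}
By the remarks before the lemma, all three satisfy $\Gamma_h$.

\medskip\noindent
1. $c=\bar q$ or $c=\forall q$. If neither $p$ nor $q$ is $p_1$, then
$\phi$ fails in $\fA$. If both are, it fails in $\fB$. Otherwise we may
assume that $p$ is $p_1$ and $q$ is not, since exchanging $p$ and $q$
affects neither the truth of $\phi$ nor its absence from $\Gamma$. Then
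$\phi$ holds in $\fC$ only if it is $\forall(p_1,\bar p_{n-1})$ or
$\forall(p_1,\forall p_n)$. These are in $\Gamma$, so $\phi$ fails in
$\fC$.

\medskip\noindent
2. $c=q$ or $c=\nall{q}$. Choose one of $\fA$, $\fB$ in which $p$ is
full, and shrink it as follows. If $c=q$ (so that $q$ is not $p$),
remove $0$ from $q$. If $c=\nall{q}$, remove $1$ and $2$ from $q$, and
remove $0$ from every atom other than $p$ and $q$. Either way, $0$ now
satisfies $p$ but not $c$, so $\phi$ fails. The same atoms are empty as
before. Hence~\eqref{eq:ends} remains true, and a link of $\Gamma_h$ can
fail only if its target is a singleton included in its source. This
requires that $c=\nall{q}$, that the target is $q$, and that the source
contains $0$. The source, being a different atom from the target, must
then be $p$. But this makes the link $\phi$ itself, whereas
$\phi\notin\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:no}]
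Choose $n\geq3$ so that every rule of $\sX$ has fewer than $n-2$
antecedents. If the antecedents of a rule-instance lie in $\Gamma$, they
omit one of $\lambda_1,\ldots,\lambda_{n-2}$, so the consequent lies in
$\Gamma$ by soundness and Lemma~\ref{lma:gap}. Thus nothing outside
$\Gamma$ is derivable from $\Gamma$; in particular, $\forall(p_1,p_n)$
is not. Yet this formula is entailed by the links and
$\forall(p_1,\forall p_n)$. For if $a$ satisfies $p_1$, the links make
$p_2,\ldots,p_n$ non-empty, and $a$, being identical to every $p_n$,
satisfies $p_n$.
\end{proof}

\section{A refutation-complete direct system for $\cH$}
\label{sec:ref}
We turn to the positive half of the main theorem.
\begin{theorem}
For some finite set $\sK$ of syllogistic rules in $\cH$, the relation
$\vdash_\sK$ is sound and refutation-complete.
\label{theo:ref}
\end{theorem}
Let $\sK$ be given by the following schemata.
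\begin{gather*}
\rl{\exists(p,c)}{\exists(p,p)}{I}\qquad
\rl{}{\forall(p,p)}{T}\qquad
\rl{\forall(p,q)\quad\forall(q,c)}{\forall(p,c)}{B}\\[2mm]
\rl{\exists(p,q)\quad\forall(q,c)}{\exists(p,c)}{D1}\quad\
\rl{\exists(p,c)\quad\forall(p,q)}{\exists(q,c)}{D2}\quad\
\rl{\exists(p,c)\quad\forall(q,\bar c)}{\exists(p,\bar q)}{D3}\\[2mm]
\rl{\exists(p,\forall q)}{\forall(q,p)}{H1}\qquad
\rl{\exists(p,\forall q)}{\forall(q,\forall q)}{H2}\qquad
\rl{\exists(p,\nall{q})}{\exists(q,\nall{p})}{H3}\\[2mm]
\rl{\exists(q,c)\quad\exists(p,\forall q)}{\forall(q,c)}{HH1}\qquad
\rl{\forall(p,\forall q)\quad\exists(q,q)}{\forall(p,q)}{HH4}
\end{gather*}
These are the rules of the system $\mathsf{H}$ of~\cite{ph11}, under
their original names, with (HH2) and (HH3) left out. Our proof therefore
applies to $\mathsf{H}$ as well. The first six are valid by elementary
reasoning about sets. The formula $\exists(p,\forall q)$ says that
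$q^\fA\subseteq\set{a}$ for some $a\in p^\fA$, which validates (H1),
(H2) and (HH1). Both formulas in (H3) say that some $p$ differs from
some $q$. Finally, (HH4) is valid because an element identical to every
member of a non-empty set belongs to that set.

The schemata are equally meaningful and valid when nouns are literals,
and it costs nothing to cover that case now. Let $\cL$ be $\cH$ or
$\cH^\dagger$, and let $\Phi$ be a set of $\cL$-formulas. A {\em frame}
for $\Phi$ is a non-empty family $W$ of sets of nouns such that, for all
nouns $p$ and $q$:
\begin{itemize}
\item[(F1)] $\exists(p,q)\in\Phi$ if and only if some member of $W$
contains both $p$ and $q$;
\item[(F2)] provided $\exists(p,p)\in\Phi$, we have
$\forall(p,q)\in\Phi$ if and only if every member of $W$ containing $p$
contains $q$;
\item[(F3)] if $\cL=\cH^\dagger$, each member of $W$ contains exactly
one of $p$ and $\bar p$.
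\end{itemize}
These conditions make no mention of quantified terms. The {\em type} of
an element of a structure is the set of nouns it satisfies.

\begin{lemma}
Let $\Phi$ be a set of $\cL$-formulas which is closed under the above
schemata and contains no absurdity. If $W$ is a frame for $\Phi$, then
$\Phi$ has a model whose set of types is $W$.
\label{lma:model}
\end{lemma}
\begin{proof}
By (D3) with $q=p$, no formula lies in $\Phi$ together with its
negation. Call a noun $q$ {\em small} if $\exists(p,\forall q)\in\Phi$
for some $p$. For each $w\in W$, let $\fA$ have one element of type $w$
if $w$ contains a small noun, and two otherwise. (For $\cH^\dagger$,
this is a structure by (F3).) Conditions (F1) and (F2) now read:
\begin{itemize}
\item[$(*)$] $\exists(p,q)$ is true in $\fA$ if and only if it belongs
to $\Phi$; and when $p$ is non-empty, the same holds for
$\forall(p,q)$.
\end{itemize}
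In particular, every formula $\forall(p,q)$ in $\Phi$ is true.

A small noun $q$ has at most one instance. Indeed, if an instance of $q$
satisfies a noun $p$, then $\exists(q,p)\in\Phi$, so
$\forall(q,p)\in\Phi$ by (HH1), and all instances of $q$ satisfy $p$.
Thus all instances of $q$ have the same type. Since this type contains
$q$, it has only one element.

We first show that every $\exists(p,c)\in\Phi$ is true. By (I) and
$(*)$, $p$ is non-empty.

\medskip\noindent
1. $c=q$ or $c=\bar q$. Apply $(*)$, noting in the second case that
$\forall(p,q)\notin\Phi$.

\medskip\noindent
2. $c=\forall q$. Then $q$ is small, so $|q^\fA|\leq1$; and
$q^\fA\subseteq p^\fA$ by (H1). Hence $q^\fA\subseteq\set{a}$ for some
$a\in p^\fA$.

\medskip\noindent
3. $c=\nall{q}$. By (H3) and (I), $q$ too is non-empty. If no $p$
differs from any $q$, then $p^\fA=q^\fA=\set{a}$ for some $a$. No other
element has the type of $a$, so $a$ satisfies a small noun $o$. By
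$(*)$, $\Phi$ contains $\forall(p,o)$ and $\forall(q,o)$. Starting from
$\exists(p,\nall{q})$ and applying (D2), (H3) and (D2), we find in
$\Phi$ the formulas
\begin{equation*}
\exists(o,\nall{q}),\qquad \exists(q,\nall{o}),\qquad
\exists(o,\nall{o}).
\end{equation*}
But $o$ is small, so (H2) puts the negation of the last of these in
$\Phi$, a contradiction.

\medskip
Now let $\forall(p,c)\in\Phi$ and $a\in p^\fA$; we show that $a$
satisfies $c$. By $(*)$, $\exists(p,p)\in\Phi$, so
$\exists(p,c)\in\Phi$ by (D1).

\medskip\noindent
1. $c=q$ or $c=\bar q$. Apply $(*)$, noting in the second case that
$\exists(p,q)\notin\Phi$.

\medskip\noindent
2. $c=\forall q$. Then $q$ is small. If it has no instance, $c$ is full.
If it has one, then $\exists(q,q)\in\Phi$, so $\forall(p,q)\in\Phi$ by
(HH4), and that one instance is $a$.

\medskip\noindent
3. $c=\nall{q}$. We have shown that $\exists(p,c)$ is true, so $q$ is
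non-empty. Hence $a$ satisfies $c$ unless $q^\fA=\set{a}$. In that event
$\exists(q,p)\in\Phi$, and (D1) puts in $\Phi$ the false existential
formula $\exists(q,\nall{q})$, which we have shown to be impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:ref}]
The rules are valid, so $\vdash_\sK$ is sound. Let $\Theta$ be
$\vdash_\sK$-consistent, and let $\Phi$ be the set of formulas derivable
from it. By Lemma~\ref{lma:model}, we need only a frame for $\Phi$. Put
\begin{equation*}
\up p=\set{q\mid\forall(p,q)\in\Phi},\qquad
W=\set{\emptyset}\cup\set{\up p\cup\up q\mid\exists(p,q)\in\Phi}.
\end{equation*}
By (T), $p\in\up p$, which gives the forward direction of (F1). For the
converse, let $\exists(p,q)\in\Phi$ and $p',q'\in\up p\cup\up q$. Choose
$o,o'\in\set{p,q}$ with $p'\in\up o$ and $q'\in\up o'$. Then
$\exists(o,o')\in\Phi$, using (I) if $o=o'$, and two applications of
(D1) give $\exists(o,q')$ and $\exists(q',p')$. The forward direction of
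(F2) follows from (B). Its converse holds because $\exists(p,p)\in\Phi$
implies $p\in\up p\in W$.
\end{proof}

This finishes the proof of the main theorem. The rest of the paper deals
with noun-level negation.

\section{\NPTIME-completeness with noun-level negation}
\label{sec:np}
Our next goal is the complexity classification.
\begin{theorem}
For each of $\cH^\dagger$ and $\cH^{*\dagger}$, satisfiability of finite
sets of formulas is \NPTIME-complete.
\label{theo:np}
\end{theorem}
As in~\cite{ph11}, which adapts an idea of McAllester and
Givan~\cite{mg}, an empty noun will mark a true literal of a clause. Our
encoding is smaller, and lies in $\cH^\dagger$ from the outset. Regard
proposition letters as atoms. For each clause
$\gamma=\ell_1\vee\ell_2\vee\ell_3$, take six fresh atoms $p_i,q_i$
($1\leq i\leq3$), and let $\Phi_\gamma$ consist of
\begin{gather}
\forall(p_1,\forall p_2),\qquad\forall(p_2,\forall p_3),\qquad
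\forall(p_1,\bar p_3),\label{eq:clause}\\
\forall(\bar\ell_i,\nall{q_i}),\qquad\forall(q_i,\nall{p_i})
\qquad(1\leq i\leq3).\label{eq:wire}
\end{gather}

\begin{lemma}
A finite set $\Delta$ of three-literal clauses is satisfiable if and
only if $\bigcup_{\gamma\in\Delta}\Phi_\gamma$ is.
\label{lma:reduction}
\end{lemma}
\begin{proof}
Given a model of the union, declare a letter true when it is full. Every
full literal is then true. Consider any clause. If $p_1,p_2,p_3$ were
all non-empty, the first two formulas of~\eqref{eq:clause} would make
them the same singleton, contradicting the third. So some $p_i$ is
empty. By~\eqref{eq:wire}, $q_i$ is empty, and hence so is $\bar\ell_i$.
Thus $\ell_i$ is true.

Conversely, take an assignment satisfying $\Delta$. On the domain
$\set{0,1,2,3}$, make the true letters full and the false ones empty. In
each clause choose a true literal $\ell_k$, and interpret
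$(p_1,p_2,p_3)$ as
\begin{equation*}
(\emptyset,\set{0},\set{0}),\qquad(\set{0},\emptyset,\set{1})
\qquad\text{or}\qquad(\set{0},\set{0},\emptyset),
\end{equation*}
according as $k$ is $1$, $2$ or $3$. This satisfies~\eqref{eq:clause}.
Make $q_k$ empty, and interpret the other two $q_i$ as $\set{2,3}$.
Then~\eqref{eq:wire} holds vacuously for $i=k$. It holds for $i\neq k$
because $q_i$ has two instances and $p_i$ has an instance outside $q_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:np}]
Lemma~\ref{lma:reduction} gives a logarithmic-space reduction from 3SAT
to either problem. For the upper bound, let $\fA$ be a model of a
finite, non-empty set $\Phi$ of $\cH^{*\dagger}$-formulas. Keep one
witness for each existential formula of $\Phi$, and $\min(2,|q^\fA|)$
instances of each literal $q$ whose atom occurs in $\Phi$. Delete all
other elements. By~\eqref{eq:three}, the survivors satisfy the same
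terms over these literals as before. They therefore form a model of
$\Phi$ of linear size, which can be guessed and checked.
\end{proof}

\section{Complete indirect systems for $\cH^\dagger$ and $\cH^{*\dagger}$}
\label{sec:indirect}
Lemma~\ref{lma:model} also yields the two remaining completeness
theorems.
\begin{theorem}
For some finite set $\sK^\dagger$ of syllogistic rules in $\cH^\dagger$,
the relation $\Vdash_{\sK^\dagger}$ is sound and complete.
\label{theo:dagger}
\end{theorem}
\begin{theorem}
For some finite set $\sK^{*\dagger}$ of syllogistic rules in
$\cH^{*\dagger}$, the relation $\Vdash_{\sK^{*\dagger}}$ is sound and
complete.
\label{theo:star}
\end{theorem}
We use three more schemata from~\cite{ph11}:
\begin{equation*}
\rl{\forall(p,\bar p)}{\exists(\bar p,\bar p)}{N}\qquad
\rl{\exists(c,d)}{\exists(c,c)}{I$^*$}\qquad
\rl{\exists(c,d)\quad\forall(d,e)}{\exists(c,e)}{D$^*$}.
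\end{equation*}
All are valid, (N) because domains are non-empty. Let $\sK^\dagger$
consist of (N) and the schemata of $\sK$, with nouns now ranging over
literals. Let $\sK^{*\dagger}$ consist of $\sK^\dagger$, (I$^*$) and
(D$^*$). These two systems differ from their counterparts
in~\cite{ph11}, having been chosen to extend $\sK$.

Fix either language with its rules, and let $\Phi$ be as in
Lemma~\ref{lma:lindenbaum}. By Section~\ref{sec:proof}, it suffices to
find a model of $\Phi$. A {\em subject} is a noun if the language is
$\cH^\dagger$, and any term if it is $\cH^{*\dagger}$. In both cases
(I$^*$) and (D$^*$) are available for subjects, since for nouns they
fall under (I) and (D1). A {\em clique} is a non-empty set $C$ of
subjects such that $\exists(c,d)\in\Phi$ for all $c,d\in C$, distinct or
not. Maximal cliques play the role of the points in Moss's treatment of
complemented nouns~\cite{moss11}; a similar use of pairwise
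compatibility appears in Li and Wang~\cite{lw}.

\begin{lemma}
Maximal cliques exist. For subjects $c$ and $d$, we have
$\exists(c,d)\in\Phi$ if and only if some maximal clique contains both.
Each maximal clique contains exactly one of $e$ and $\bar e$, for every
subject $e$.
\label{lma:clique}
\end{lemma}
\begin{proof}
If $\exists(c,d)\in\Phi$, then $\set{c,d}$ is a clique by (I$^*$), and
it extends to a maximal one by Zorn's lemma. The converse holds by
definition. For any noun $p$, $\Phi$ contains either $\exists(p,p)$ or
its negation, and in the latter case it contains $\exists(\bar p,\bar
p)$ by (N). So there is a maximal clique.

No clique contains both $e$ and $\bar e$, as $\Phi$ contains no
absurdity. If $C$ is a maximal clique, then by (I$^*$) it contains every
subject $e$ such that $\exists(c,e)\in\Phi$ for all $c\in C$. So if
$e\notin C$, there is $d\in C$ with $\exists(d,e)\notin\Phi$, and hence
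$\forall(d,\bar e)\in\Phi$. Then (D$^*$) gives $\exists(c,\bar
e)\in\Phi$ for all $c\in C$, so $\bar e\in C$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{theo:dagger} and~\ref{theo:star}]
For a maximal clique $C$, let $w_C$ be the set of nouns in $C$, and let
$W$ be the family of these sets. We claim that $W$ is a frame for the
set $\Psi$ of $\cH^\dagger$-formulas in $\Phi$. By
Lemma~\ref{lma:clique}, it is non-empty and satisfies (F1) and (F3).
These imply (F2), since $\Phi$ contains exactly one of $\forall(p,q)$
and $\exists(p,\bar q)$: at least one by its choice, and at most one by
(D3). Lemma~\ref{lma:model} now supplies a model $\fA$ of $\Psi$ whose
set of types is $W$. For $\cH^\dagger$ we have $\Psi=\Phi$, and
Theorem~\ref{theo:dagger} follows.

For $\cH^{*\dagger}$, we show that an element $a$ of type $w_C$
satisfies exactly the terms in $C$. Let $c\in C$ be a term over $q$, and
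let $p$ be whichever of $q$, $\bar q$ lies in $C$. Then
$\exists(p,c)\in\Psi$, so some $b$ satisfies $p$ and $c$. Since $a$ also
satisfies $p$, the elements $a$ and $b$ agree on $q$, and hence,
by~\eqref{eq:three}, on $c$. So $a$ satisfies $c$. If instead $c\notin
C$, the same argument applies to $\bar c\in C$.

By Lemma~\ref{lma:clique}, then, an existential formula is true in $\fA$
exactly when it belongs to $\Phi$. If $\forall(c,d)\in\Phi$ were false,
$\Phi$ would contain $\exists(\bar d,c)$, and so, by (D$^*$), the
absurdity $\exists(\bar d,d)$. Thus $\fA$ is a model of $\Phi$.
\end{proof}

One theorem of~\cite{ph11} remains. It is obtained there from the
completeness construction, but it follows directly from the familiar
fact that two-literal clauses are preserved by majority vote.
\begin{theorem}
A set of $\cH^{*\dagger}$-formulas with a model of size at least three
has models of every larger size.
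\end{theorem}
\begin{proof}
Choose distinct elements $b_1,b_2,b_3$ of the model. Adjoin any number
of new elements, each satisfying just those atoms, and hence just those
literals, that hold of a majority of the $b_i$. Only literals that
already have two instances gain new ones, so by~\eqref{eq:three} the old
elements satisfy the same terms as before. Existential formulas
therefore keep their witnesses. A new element satisfies $\forall q$
exactly when $q$ is empty, which is exactly when a majority of the $b_i$
satisfy $\forall q$. So the new elements follow the majority on every
term, and each inclusion between terms is preserved.
\end{proof}

\begin{thebibliography}{10}

\bibitem{corcoran}
J.~Corcoran.
\newblock Completeness of an ancient logic.
\newblock {\em Journal of Symbolic Logic}, 37:696--702, 1972.

\bibitem{km}
A.~Kruckman and L.~S. Moss.
\newblock Exploring the landscape of relational syllogistic logics.
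\newblock arXiv:1809.00656, 2018.

\bibitem{lw}
Y.~Li and Y.~Wang.
\newblock Epistemic syllogistic: first steps.
\newblock In {\em Proceedings of TARK 2023}. arXiv:2307.05043.

\bibitem{mg}
D.~A. McAllester and R.~Givan.
\newblock Natural language syntax and first-order inference.
\newblock {\em Artificial Intelligence}, 56:1--20, 1992.

\bibitem{moss08}
L.~S. Moss.
\newblock Completeness theorems for syllogistic fragments.
\newblock In {\em Logics for Linguistic Structures}. Mouton de Gruyter,
2008.

\bibitem{moss11}
L.~S. Moss.
\newblock Syllogistic logic with complements.
\newblock In {\em Games, Norms and Reasons}. Springer, 2011.

\bibitem{ph11}
I.~Pratt-Hartmann.
\newblock The Hamiltonian syllogistic.
\newblock {\em Journal of Logic, Language and Information},
20:445--474, 2011. Our comparisons refer to arXiv:1011.2973.

\bibitem{ph13}
I.~Pratt-Hartmann.
\newblock The syllogistic with unity.
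\newblock arXiv:1110.2317, 2011.

\bibitem{phm}
I.~Pratt-Hartmann and L.~S. Moss.
\newblock Logics for the relational syllogistic.
\newblock {\em Review of Symbolic Logic}, 2:647--683, 2009.
arXiv:0808.0521.

\bibitem{smiley}
T.~J. Smiley.
\newblock What is a syllogism?
\newblock {\em Journal of Philosophical Logic}, 2:136--154, 1973.

\end{thebibliography}
\end{document}
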